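\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\lip}{lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Semi-axes and nonnegative Ricci curvature]
{High-dimensional manifolds of nonnegative Ricci curvature
converge like ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We assign a sequence of semi-axes to every metric measure space.
Under nonnegative Ricci curvature, the sum of their squares is
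comparable to the mean squared distance, with constants independent
of the dimension. A weakly convergent sequence of such manifolds
converges in Gromov's concentration topology exactly when the limit
semi-axes are square summable, and in the box topology exactly when
the semi-axes converge in $l^2$. For homogeneous spaces both criteria
can be read from the Laplace spectrum, and the squared diameter is
comparable to $\sum_k \log(k+1)/(k\lambda_k)$.
\end{abstract}

\keywords{concentration topology, box distance, pyramid,
Ricci curvature, heat kernel, eigenvalue, covering radius}
\subjclass[2020]{53C23, 58J50}

\maketitle

\section{Introduction}

Gromov \cite{Gro} (see also \cite{Shi}) introduced three modes of
convergence for metric measure spaces, or mm-spaces, of unbounded
dimension. The strongest is \emph{box convergence}, a variant of
measured Gromov--Hausdorff convergence. Next comes convergence in the
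\emph{concentration topology}, which compares spaces through their
$1$-Lipschitz functions. The weakest is \emph{weak convergence}.
Every sequence has a weakly convergent subsequence, but the limit is
in general only a \emph{pyramid}. A weakly convergent sequence converges
in the concentration topology precisely when its limit is an mm-space.

Lower Ricci curvature bounds, heat flows and eigenvalues are stable in
the concentration topology \cite{FS,OY,GV}. These results assume that
the limit is an mm-space. Gromov's spectral concentration theorem
\cite[3$\frac12$.57]{Gro} gives Cauchy sequences for the observable
distance, but this distance is not complete. Gigli, Suzuki and Vincini
\cite{GSV} represent every pyramid by an extended mm-space, which need
not be separable. It is thus a basic problem to decide in which of the
three senses a given sequence of manifolds converges.

Kazukawa and Shioya \cite{KS} solved this problem for ellipsoids.
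Their answer is that, after normalization, convergence in the concentration
topology amounts to square summability of the limit semi-axes, and box
convergence to $l^2$-convergence of the semi-axes. Their proof compares
an ellipsoid with a Gaussian space by an explicit map. In this paper we
show that both criteria hold for all manifolds of nonnegative Ricci
curvature, once the semi-axes are defined intrinsically.

Let $(X,d,m)$ be an mm-space and $B_\delta(x)$ an open ball.
For $i=1,2,\dots$ and $\delta>0$ we set
\[
\theta_i(X;\delta):=\sup_{\{U_k\}}
m\{\,x\in X \mid B_\delta(x)\subset U_k \text{ for some } k\,\},
\]
where $\{U_k\}$ runs over all finite families of disjoint Borel sets
with $m(U_k)\le 2^{-i}$. The \emph{$i$-th semi-axis}
$a_i(X)\in[0,\infty]$ is defined by
\[
a_i(X)^2:=i\int_0^\infty\theta_i(X;\delta)\,\delta\,d\delta .
\]
The function $\theta_1$ is the usual concentration function up to a
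factor $3$. For an mm-space $X$ and a pyramid $\cP$ we also put
\[
V(X):=\iint d(x,y)^2\,dm(x)\,dm(y),\qquad
V(\cP):=\sup_{Y\in\cP}V(Y).
\]

We call an mm-space \emph{admissible} if it is a complete connected
Riemannian manifold with a smooth probability measure
$e^{-\psi}\mathrm{vol}$ satisfying $\Ric+\nabla^2\psi\ge0$, or a
Euclidean space with a log-concave probability measure. This includes
closed manifolds with $\Ric\ge0$ and convex bodies. Admissible spaces
satisfy the condition $\mathrm{RCD}(0,\infty)$ of \cite{AGS2}.
The letters $c,C$ denote positive universal constants, and $A\asymp B$
means $cB\le A\le CB$. No constant depends on the dimension.

\begin{thm}\label{thm:size}
Every $\mathrm{RCD}(0,\infty)$ mm-space $X$ satisfies
\[
V(X)\asymp\sum_{i=1}^\infty a_i(X)^2 .
\]
If these quantities are finite and $p_t$ is the heat kernel with respect
to $m$, then $F(t):=\iint p_t\log p_t\,dm\,dm$ satisfies
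\[
2\int_0^\infty F(t)\,dt\le V(X)\le192\int_0^\infty F(t)\,dt .
\]
\end{thm}

For a sequence $\{X_j\}$ of admissible spaces, consider the conditions
\begin{enumerate}
\item[(H1)] $X_j$ converges weakly to a pyramid $\cP$;
\item[(H2)] $a_{ij}:=a_i(X_j)$ converges to some $a_i\in[0,\infty]$
for each $i$.
\end{enumerate}
Both can always be achieved by passing to a subsequence.
Our main results are the next two theorems. They assume no bound on the
dimension, on the diameter, or on $V(X_j)$.

\begin{thm}\label{thm:conc}
Let $\{X_j\}$ be admissible spaces satisfying {\rm(H1)} and {\rm(H2)}.
Then $V(\cP)\asymp\sum_i a_i^2$, and the following are equivalent.
\begin{enumerate}
\item $X_j$ converges to an mm-space in the concentration topology.
\item $\sum_i a_i^2<\infty$.
\item $V(\cP)<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:box}
Under the same assumptions, the following are equivalent.
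\begin{enumerate}
\item $\{X_j\}$ is box convergent.
\item $\sum_i a_i^2<\infty$ and $\lim_{j\to\infty}\sum_i(a_{ij}-a_i)^2=0$.
\item $V(\cP)<\infty$ and $\lim_{j\to\infty}V(X_j)=V(\cP)$.
\end{enumerate}
\end{thm}

For a Gaussian space, $V$ is twice the trace of the covariance. Hence,
for solid ellipsoids and their Gaussian limits, the conditions (3)
reduce to the criteria in \cite[Theorems 1.1 and 1.2]{KS}.

We next give spectral versions. Let $0=\lambda_0\le\lambda_1\le\cdots$
be the min-max eigenvalues of the Laplacian of $X$, counted with
multiplicity, and define the \emph{spectral semi-axes} by
\[
b_i(X)^2:=\frac{i}{\lambda_{2^{i-1}}(X)} .
\]
By a \emph{homogeneous space} we mean a closed connected Riemannian
manifold with $\Ric\ge0$ and transitive isometry group, equipped with
its normalized volume. Examples are compact symmetric spaces, normal
homogeneous spaces and flat tori.

\begin{thm}\label{thm:spec}
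Let $\{X_j\}$ be admissible spaces satisfying {\rm(H1)}, and assume that
$b_i(X_j)\to b_i\in[0,\infty]$ for each $i$.
If $\sum_i b_i^2<\infty$, then $X_j$ converges in the concentration
topology. If moreover $\sum_i(b_i(X_j)-b_i)^2\to0$, then $\{X_j\}$ is
box convergent. For homogeneous spaces, the converses of both
statements hold.
\end{thm}

The converses fail in general. The intervals $[0,j]$ with measure
proportional to $e^{-x}dx$ are box convergent, while
$\lambda_k=\frac14+\pi^2k^2/j^2$ for $k\ge1$, so that $b_i^2=4i$.

For a single homogeneous space, the spectrum determines the size at
all scales.

\begin{thm}\label{thm:hear}
Every homogeneous space $X$ satisfies
\[
(\diam X)^2\asymp\sum_{k=1}^\infty\frac{\log(k+1)}{k\,\lambda_k(X)} .
\]
Moreover, let $r_n$ be the radius of a ball of measure $2^{-n}$ in $X$.
There is a universal integer $L$ such that, for all $n\ge1$,
\[
\sum_{i\ge Ln}b_i(X)^2\le Cr_n^2
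\qquad\text{and}\qquad
r_{Ln}^2\le C\sum_{i\ge n}b_i(X)^2 .
\]
\end{thm}

The classical estimates \cite{ZY,Che} give only
$\pi^2\le\lambda_1\diam^2\le C\dim^2$. Upper bounds for the eigenvalue
counting function of a homogeneous space in terms of volumes of balls
are given in \cite{JL}. For flat tori, Theorem \ref{thm:hear} is a
transference theorem with universal constants. If $w_1,w_2,\dots$ are
the nonzero vectors of the dual of a lattice $\Lambda\subset\R^n$, listed
by nondecreasing length, then the covering radius $\mu(\Lambda)$ satisfies
\[
\mu(\Lambda)^2\asymp\sum_{k=1}^\infty\frac{\log(k+1)}{k\,|w_k|^2}.
\]
Banaszczyk's theorem \cite{Ban} uses $w_1$ alone and loses a factor $n$.
A different description of $\mu(\Lambda)$ up to a constant factor, by
determinants of sublattices, is due to Dadush \cite{Dad}; it rests on
\cite{RS} and on a bound for the slicing constant.

We outline the proofs. Both $V$ and $\sum a_i^2$ are compared with
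$\int F\,dt$. The evolution variational inequality gives
$2\int F\,dt\le V$. In the other direction, Talagrand's inequality shows
that the heat flow moves a distance at most about $\sqrt{tF(t)}$ between
the times $t$ and $2t$. Adding these distances over dyadic $t$ gives an
$l^1$-sum, whereas we need an $l^2$-sum. To obtain it we prove a
Pythagorean form of Talagrand's inequality (Lemma \ref{lem:pyth}).
We then join two independent Brownian paths by a third one, which follows
the first on the even dyadic scales and the second on the odd ones.
The comparison of $F$ with the semi-axes uses random partitions made of
level sets of solutions of the heat equation.

For a sequence, $F(t)$ may diverge because of directions that disappear
in the limit, as happens for the spheres $S^n(n^{1/4})$ with a
suitable faster growth of dimension relative to $\lambda_1$.
We therefore bound only the information carried by a finite partition,
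which involves only finitely many semi-axes, and we carry out the
coupling on a compact model of the limit. Our results decide the mode of
convergence. Unlike \cite{KS}, they do not identify the limit, and we do
not treat negative lower curvature bounds.

\section{Preliminaries}

\subsection{Pyramids}\label{ssec:pyr}
We use the following facts from \cite[Chapters 4 and 6]{Shi}.
An mm-space is a complete separable metric space with a Borel probability
measure, restricted to its support. We write $Y\prec X$ if there is a
measure-preserving $1$-Lipschitz map $X\to Y$. A pyramid is a nonempty,
box closed, directed and downward closed family of mm-spaces, an example
being $\cP X:=\{Y\mid Y\prec X\}$. The sequence $X_j$ converges weakly
to $\cP$ if $\cP X_j\to\cP$ in the sense of Kuratowski for the box
distance. It converges to $Y$ in the concentration topology if and only if
it converges weakly to $\cP Y$. Box convergence implies both.

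The spaces of the form $([-R,R]^N,\|\cdot\|_\infty,\nu)$ in a pyramid
$\cP$ are box dense in $\cP$. If $X_j$ converges weakly to $\cP$, then
each such $\nu$ is a weak limit of push-forwards of the measures of $X_j$
by $1$-Lipschitz maps $X_j\to[-R,R]^N$.

A sequence is box precompact if, for every $\eps>0$, there is $N$ such
that all but finitely many of its members contain a set of cardinality and
diameter at most $N$ whose $\eps$-neighborhood has measure at least
$1-\eps$ \cite[Lemma 4.28]{Shi}. Under box convergence the law of
$d(x,y)$ converges. In particular $V$ is box lower semicontinuous.
It is also monotone for $\prec$.

\subsection{Concentration functions}
The concentration function of $X$ is
$\alpha(X;\delta):=\sup\{1-m(B_\delta(A))\mid m(A)\ge1/2\}$,
where $B_\delta(A)$ is the open $\delta$-neighborhood of $A$.

\begin{lem}\label{lem:elem}
In the definition of $\theta_i$ it suffices to use fewer than $2^{i+1}$
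sets. We have $\alpha\le\theta_1\le3\alpha$, $a_i^2\le ia_1^2$ and
$a_1^2\le V$. Every $1$-Lipschitz function has variance at most $4a_1^2$.
\end{lem}

\begin{proof}
Two sets of total measure at most $2^{-i}$ may be replaced by their union.
When this is no longer possible, fewer than $2^{i+1}$ sets remain.
For $i=1$, the supremum over families with a single member is $\alpha$,
whence $\alpha\le\theta_1\le3\alpha$. Clearly $\theta_i\le\theta_1$.
If $B_\delta(x)\subset U_k$ and $m(U_k)\le1/2$, then $d(x,\cdot)\ge\delta$
on half of the space. Thus
$\theta_1(\delta)\le2(m\otimes m)\{d\ge\delta\}$ and $a_1^2\le V$.
A $1$-Lipschitz function differs from its median by $\delta$ or more on a
set of measure at most $2\alpha(\delta)$, which gives the last assertion.
\end{proof}

We quote the following from \cite{GM} (see \cite[Theorem 3.1]{Led})
and \cite{Mil}.

\begin{thm}[Gromov--V.~Milman, E.~Milman]\label{thm:milman}
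An admissible space satisfies
$\alpha(\delta)\le\exp(-\sqrt{\lambda_1}\,\delta/3)$.
Conversely, if $\alpha(r)\le1/4$, then $\lambda_1\ge c/r^2$.
\end{thm}

Since $\alpha(r)r^2\le2a_1^2$, admissible spaces satisfy
$b_1\le Ca_1<\infty$. If $X_j$ are admissible and
$\sup_ja_1(X_j)<\infty$, then
\begin{equation}\tag{U}
\int_0^\infty\sup_j\alpha(X_j;\delta)\,\delta\,d\delta<\infty .
\end{equation}
Under (U), $1$-Lipschitz functions on the spaces $X_j$ with bounded medians
have uniformly integrable squares.

\subsection{Heat flow}
We denote by $H(\mu|\nu)$ the relative entropy and by $W_2$ the Wasserstein
distance, and we put $\Ent\mu:=H(\mu|m)$. Recall that
\begin{equation}\label{eq:DV}
\Ent\mu=\sup_{g\in C_b}\Big(\int g\,d\mu-\log\int e^g\,dm\Big).
\end{equation}
Let $X$ be an $\mathrm{RCD}(0,\infty)$ mm-space and $P_t=e^{t\Delta}$.
Then $X$ is a length space, $|\nabla f|^2$ is a quadratic form in $f$ almost
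everywhere, and $P_t\delta_x\ll m$. We define $P_tf(x):=\int f\,dP_t\delta_x$
at every point. The following facts are standard; see
\cite{BaGL,Wan} for manifolds and \cite{AGS2,Sav,Li,Tam} in general.

If $f$ is bounded, then $P_tf$ is $\|f\|_\infty/\sqrt{2t}$-Lipschitz.
For bounded Lipschitz functions $f,w$ with $\inf w>0$, bounded $u\ge0$,
and $p>1$,
\begin{gather}
(\lip P_tf)^2\le P_t|\nabla f|^2,\label{eq:BE}\\
P_t(w\log w)-P_tw\log P_tw\le t\,P_t(|\nabla w|^2/w),\label{eq:LSI}\\
(P_tu(x))^p\le P_t(u^p)(y)\exp\Big(\frac{p\,d(x,y)^2}{4(p-1)t}\Big),
\label{eq:Har}
\end{gather}
where $\lip$ is the local Lipschitz constant. Integrating \eqref{eq:LSI}
with $w=f^2+\eps$ and letting $\eps\to0$ gives
\begin{equation}\label{eq:drop}
\int f^2\log f^2\,dm-\int P_t(f^2)\log P_t(f^2)\,dm
\le4t\int|\nabla f|^2\,dm .
\end{equation}
For $\mu,\nu$ with finite second moments and $\Ent\nu<\infty$, the
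evolution variational inequality reads
\begin{equation}\label{eq:EVI}
2\int_0^T(\Ent P_t\mu-\Ent\nu)\,dt\le W_2(\mu,\nu)^2-W_2(P_T\mu,\nu)^2 .
\end{equation}
Finally, set $\pi_t(dx,dy):=m(dx)\,P_t\delta_x(dy)$. By the spectral theorem,
every bounded $1$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:move}
\int(f(x)-f(y))^2\,d\pi_t\le2t .
\end{equation}

\section{Heat flow on the limit space}\label{sec:limit}

The aim of this section is to compare distance and entropy on a weak limit.
We begin with an inequality on a single space. Its proof adapts the
Hamilton--Jacobi method of Bobkov, Gentil and Ledoux \cite{BGL} and of
Kuwada \cite{Kuw} to a soft maximum of several solutions. The essential
point is that the coefficient of $d(x,y)^2$ is one.

\begin{lem}\label{lem:pyth}
Let $X$ be an $\mathrm{RCD}(0,\infty)$ mm-space, $x,y\in X$ and $t>0$.
Let $P_t\delta_x=\sum_kq_k\mu_k$ be a finite convex combination of
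probability measures, and put $J:=\sum_kq_kH(\mu_k|P_t\delta_x)$. Then
\[
\sum_kq_kW_2(\mu_k,P_t\delta_y)^2\le d(x,y)^2+4tJ .
\]
\end{lem}

\begin{proof}
We may assume $q_k>0$. Take $\ell>d(x,y)$ and an $\ell$-Lipschitz curve
$\gamma:[0,1]\to X$ from $y$ to $x$, and put $\nu_s:=P_t\delta_{\gamma(s)}$.
For bounded Lipschitz functions $f_k$, let
$f_{k,s}(z):=\inf_{z'}\{f_k(z')+d(z,z')^2/(2s)\}$. These functions are
bounded and Lipschitz in $(s,z)$, and their right derivatives satisfy
$\partial_sf_{k,s}\le-\frac12(\lip f_{k,s})^2$ everywhere
\cite[Section 3]{AGS1}. For $s\in(0,1]$ and a real vector $v=(v_k)$ we set
$\beta:=2t/s$ and
\[
g_{s,v}:=\beta\log\sum_kq_ke^{(f_{k,s}-v_k)/\beta},\qquad
G(s,v):=\int g_{s,v}\,d\nu_s+\sum_kq_kv_k .
\]
The function $G(s,\cdot)$ is smooth and does not change when a constant is
added to all $v_k$. Up to an additive constant it is bounded below by
$\sum q_kv_k-\min v_k$. It therefore attains a minimum $G(s)$.
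Since $G(\cdot,v)$ is locally Lipschitz uniformly in $v$, so is $G(s)$.

Fix $s<1$ and a minimizer $v$. Write $g:=g_{s,v}$ and
$w_k:=e^{(f_{k,s}-v_k-g)/\beta}$. Then $\sum q_kw_k=1$, and minimality
gives $\int w_k\,d\nu_s=1$ for each $k$. Since
$\nabla f_{k,s}=\nabla g+\beta\nabla w_k/w_k$ and $\sum q_k\nabla w_k=0$,
\[
\sum_kq_kw_k|\nabla f_{k,s}|^2
=|\nabla g|^2+\beta^2\sum_kq_k\frac{|\nabla w_k|^2}{w_k}
\]
almost everywhere. As $d\beta/ds=-\beta^2/(2t)$, the right derivative of
$g_{s,v}$ for fixed $v$ is
\[
\partial_sg=\sum_kq_kw_k\,\partial_sf_{k,s}
+\frac{\beta^2}{2t}\sum_kq_kw_k\log w_k .
\]
Applying \eqref{eq:LSI} to each $w_k$ at the point $\gamma(s)$, we obtain
$\int\partial_sg\,d\nu_s\le-\frac12\int|\nabla g|^2\,d\nu_s$.
The function $P_t(g_{s+h,v}-g)$ is $O(h)$-Lipschitz, so that its values
at $\gamma(s+h)$ and $\gamma(s)$ differ by $O(h^2)$.
Using $G(s+h)\le G(s+h,v)$ and \eqref{eq:BE}, we see that the upper right
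derivative of $G$ at $s$ is at most
\[
\ell\Big(\int|\nabla g|^2\,d\nu_s\Big)^{1/2}
-\frac12\int|\nabla g|^2\,d\nu_s\le\frac{\ell^2}2 .
\]
As $s\to0$, the function $g_{s,0}$ tends uniformly to $\sum q_kf_k$. Hence
$G(1)\le\sum q_k\int f_k\,d\nu_0+\ell^2/2$.

On the other hand, with $\sigma_k:=d\mu_k/d\nu_1$, Jensen's inequality gives
\[
g_{1,v}\ge\sum_kq_k\sigma_k(f_{k,1}-v_k)-2t\sum_kq_k\sigma_k\log\sigma_k
\qquad\nu_1\text{-a.e.},
\]
so that $G(1)\ge\sum q_k\int f_{k,1}\,d\mu_k-2tJ$. Thus
\[
\sum_kq_k\Big(\int f_{k,1}\,d\mu_k-\int f_k\,d\nu_0\Big)\le\frac{\ell^2}2+2tJ .
\]
Kantorovich duality finishes the proof.
\end{proof}

\begin{cor}\label{cor:pyth}
In the situation of Lemma {\rm\ref{lem:pyth}}, let also
$P_t\delta_y=\sum_lq_l'\mu_l'$ and $J':=\sum_lq_l'H(\mu_l'|P_t\delta_y)$. Then
\begin{equation}\label{eq:two}
\sum_{k,l}q_kq_l'\,W_2(\mu_k,\mu_l')^2\le d(x,y)^2+8t(J+J').
\end{equation}
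Moreover, every bounded Borel function $u$ with $\inf u>0$ satisfies
\begin{equation}\label{eq:hyper}
2\log P_{2t}u\le P_t\log P_t(u^2).
\end{equation}
\end{cor}

\begin{proof}
For any $z$ we have
$W_2(\mu_k,\mu_l')^2\le2W_2(\mu_k,P_t\delta_z)^2+2W_2(\mu_l',P_t\delta_z)^2$.
Taking for $z$ approximate midpoints of $x$ and $y$ proves \eqref{eq:two}.

Let $\mu:=P_t\delta_x$, and let $\mu_1$ be the probability measure proportional
to $(P_tu)\mu$. For small $q$ write $\mu=q\mu_1+(1-q)\mu_2$. Then
$H(\mu_2|\mu)=O(q^2)$, and Lemma \ref{lem:pyth} with $y=x$ and $q\to0$ gives
Talagrand's inequality $W_2(\mu_1,\mu)^2\le4tH(\mu_1|\mu)$.
Integrating the logarithm of \eqref{eq:Har} with $p=2$ against an optimal
coupling of $\mu_1$ and $\mu$, we get
\[
\log P_{2t}u(x)=\int\log P_tu\,d\mu_1-H(\mu_1|\mu)
\le\frac12\int\log P_t(u^2)\,d\mu .\qedhere
\]
\end{proof}

\emph{From now on, $(X_j,d_j,m_j)$ are $\mathrm{RCD}(0,\infty)$ mm-spaces
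satisfying {\rm(H1)}, {\rm(H2)} and {\rm(U)}, unless otherwise stated.}
We construct an extended mm-space that represents $\cP$, in the spirit of
\cite{GSV}, and that also carries the limit of the heat flows.

In this construction and its applications, limits in $j$ are taken along a
fixed free ultrafilter. For \emph{monotone} functions of a real variable,
Fatou's lemma and dominated convergence remain valid for such limits, as
one sees from Riemann sums.

Choose a countable set $\cD$ of uniformly bounded sequences $f=(f_j)$ of
Borel functions $f_j:X_j\to\R$ which is a unital $\mathbb{Q}$-algebra and is
closed under the operations
\[
f\mapsto(P_tf_j)_j,\qquad
f\mapsto\big(R\wedge d_j(\cdot,\{f_j>0\})\big)_j
\]
for all rational $t,R>0$. Any countable set of sequences is contained in such
a $\cD$. Three particular sets appear below, in Lemma \ref{lem:model} and
Propositions \ref{prop:axes} and \ref{prop:homog}. They depend only on
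$\{X_j\}$, and we include them in $\cD$ from the start.

The map $\Phi_j:=(f_j)_{f\in\cD}$ sends $X_j$ into a fixed countable product
$K$ of compact intervals. We write $x_j\to x$ if $\Phi_j(x_j)\to x$.
Let $\Omega\subset K$ be the compact set of all such limits. For probability
measures we write $\mu_j\to\mu$ if $(\Phi_j)_*\mu_j\to\mu$ weakly. Every
sequence has a limit, and it is carried by $\Omega$. Let $m$ be the limit of $m_j$.

A uniformly bounded sequence $(f_j)$ of Borel functions \emph{lifts}
$f\in C(\Omega)$ if $f_j(x_j)\to f(x)$ whenever $x_j\to x$. Extending $f$ to
$K$ and composing with $\Phi_j$ gives a lift with the same bounds as $f$.
The difference of two lifts tends to zero uniformly. Hence
$\int f_j\,d\mu_j\to\int f\,d\mu$ whenever $\mu_j\to\mu$. Each $f\in\cD$ lifts a
coordinate function, again denoted by $f$, and these functions are dense in
$C(\Omega)$ by the Stone--Weierstrass theorem.

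For rational $t>0$ and $x_j\to x$, let $P_t\delta_x$ be the limit of
$P_t\delta_{x_j}$. Its integral of a coordinate function is the value at $x$ of
another coordinate function. Therefore $P_t\delta_x$ is well defined and weakly
continuous in $x$. If $(f_j)$ lifts $f$, then $(P_tf_j)$ lifts $P_tf$.
It follows that $P_t$ is an $m$-symmetric Markov semigroup on $\Omega$,
indexed by the positive rationals, and that $\mu_j\to\mu$ implies
$P_t\mu_j\to P_t\mu$. We define $\pi_t$ as before.

Let $g^1,g^2,\dots$ be the members of $\cD$ all of whose terms are
$1$-Lipschitz. On $\Omega$ we set
\[
d^{(n)}(x,y):=\max_{l\le n}|g^l(x)-g^l(y)|,\qquad d:=\sup_nd^{(n)} .
\]
Then $d$ is a lower semicontinuous pseudo-metric with values in $[0,\infty]$.
The associated $W_2$ is weakly lower semicontinuous. If $\mu_j\to\mu$ and
$\nu_j\to\nu$, then passing to the limit in couplings and in \eqref{eq:DV} gives
\begin{equation}\label{eq:lsc}
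W_2(\mu,\nu)\le\lim_jW_2(\mu_j,\nu_j),\qquad\Ent\mu\le\lim_j\Ent\mu_j .
\end{equation}
We finally put
\begin{gather*}
h_t(x):=\Ent P_t\delta_x,\qquad F(t):=\int h_t\,dm,\\
\cT(R):=\int_\Omega\int_0^\infty(h_t(x)-R)_+\,dt\,dm(x).
\end{gather*}
The function $h_t(x)\in[0,\infty]$ is lower semicontinuous in $x$ by
\eqref{eq:DV} and nonincreasing in $t$ by Jensen's inequality. We extend it to
irrational $t$ as a limit from the right.

A single $\mathrm{RCD}(0,\infty)$ mm-space $X$ with $a_1(X)<\infty$ is included
as the constant sequence. In this case we take for $\cD$ a set of constant
sequences that contains the truncated distance functions from a dense set of
points. Then $X\to\Omega$ is an injective Borel map preserving $d$, $m$ and
$P_t$. \emph{Thus all estimates proved for $\Omega$ also hold for $X$.}

\begin{lem}\label{lem:lift}
Let $x\in\Omega$ and let $O$ be an open neighborhood of $x$ in $K$. There are
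sets $E_j\subset X_j$, with $\Phi_j(E_j)\subset O$ for almost all $j$, such that
$(R\wedge d_j(\cdot,E_j))_j$ lifts a function not exceeding $d(x,\cdot)$ for every
rational $R>0$. Consequently, if $y_j\to y$, then there are $x_j\to x$ with
$\lim d_j(x_j,y_j)\le d(x,y)$.
\end{lem}

\begin{proof}
Take $f\in\cD$ with $f(x)>0$ and $f<0$ on $\Omega\setminus O$, and let
$E_j:=\{f_j>0\}$. The sequence $(R\wedge d_j(\cdot,E_j))_j$ is one of the $g^l$,
and $g^l(x)=0$. This proves the first assertion. If $d(x,y)<\infty$ and $d_K$ is a
metric for $K$, it follows that
\[
\lim_j\inf_{z\in X_j}\big\{d_K(\Phi_j(z),x)+(d_j(z,y_j)-d(x,y))_+\big\}=0 .
\]
We choose $x_j$ nearly attaining the infimum.
\end{proof}

\begin{lem}\label{lem:model}
Let $\Omega_n:=(\R^n,\|\cdot\|_\infty,(g^1,\dots,g^n)_*m)$.
\begin{enumerate}
\item $\cP$ is the box closure of $\bigcup_n\cP\Omega_n$, and
$V(\cP)=\iint d^2\,dm\,dm$.
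\item If $m\{d^{(n)}(x,\cdot)\le R\}\ge\kappa>0$ for some $x$, then
$V(\Omega_n)\le C(R^2+a_1^2/\kappa)$.
\item Suppose that $V(\cP)<\infty$ and that, for almost every $x$, all $d$-balls
centered at $x$ have positive measure. Then $\cP=\cP Y$ for an mm-space $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $\Omega_n$ is a box limit of spaces dominated by a subsequence of
$X_j$, so it belongs to $\cP$. Take a countable box dense family of measures on
cubes in $\cP$, and include in $\cD$ the components of the approximating maps of
Subsection \ref{ssec:pyr}. Each member of the family is then dominated by some
$\Omega_n$. This gives the first assertion, and hence
$V(\cP)=\sup_nV(\Omega_n)=\iint d^2$.

(2) The function $d^{(n)}(x,\cdot)$ has a $1$-Lipschitz lift. Its variance is
therefore at most $4a_1^2$, and its mean is at most $R+2a_1/\sqrt\kappa$.
Now use the triangle inequality.

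(3) Let $\Omega'$ be the set of the points $x$ in the statement. On $\Omega'$ the
distance $d$ is finite and every separated set is countable. The completion $Y$
of the metric quotient of $\Omega'$ is thus separable. The map $\Omega'\to Y$ is
Borel because $d$ is, and so $Y$ is an mm-space. The $g^l$ define $1$-Lipschitz
functions on $Y$, and $d^{(n)}\uparrow d$ uniformly on compact subsets of $Y$.
Hence $\Omega_n\prec Y$, and $\Omega_n$ box converges to $Y$. By (1), $\cP=\cP Y$.
\end{proof}

\begin{lem}\label{lem:h}
Let $x,y\in\Omega$, $u\in C(\Omega)$, and let $t>0$ be rational.
\begin{enumerate}
\item If $h_t(x)<\infty$, then $(P_{2t}u(x))^2\le e^{h_t(x)}\int u^2\,dm$.
\item $h_{2t}(x)\le h_t(y)+d(x,y)^2/(2t)$.
\item $2\int_0^\infty h_s(x)\,ds\le\int d(x,z)^2\,dm(z)$.
\item If $x'$ and $y'$ are independent with laws $P_{2t}\delta_x$ and
$P_{2t}\delta_y$, then
\[
\E\,W_2(P_t\delta_{x'},P_t\delta_{y'})^2
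\le d(x,y)^2+24t\,\E[h_t(x')+h_t(y')].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Taking lifts shows that \eqref{eq:hyper} holds for positive continuous
functions on $\Omega$. Apply it to $|u|+\eps$ and use \eqref{eq:DV}.

(2) By Lemma \ref{lem:lift}, \eqref{eq:Har} holds for continuous functions on
$\Omega$. For $g\in C(\Omega)$, Jensen's inequality, \eqref{eq:Har} and (1) yield
\begin{align*}
P_{2t}g(x)\le4\log P_{2t}e^{g/4}(x)
&\le2\log P_{2t}e^{g/2}(y)+\frac{d(x,y)^2}{2t}\\
&\le h_t(y)+\log\int e^g\,dm+\frac{d(x,y)^2}{2t}.
\end{align*}
The claim follows from \eqref{eq:DV}.

(3) Assume that the right-hand side, say $D$, is finite, and take $O$ and $E_j$ as
in Lemma \ref{lem:lift}. We have
$\lim_j\int(R\wedge d_j(\cdot,E_j))^2\,dm_j\le D$ for all $R$. In particular the
medians of $d_j(\cdot,E_j)$ are bounded for almost all $j$, and (U) gives
$\lim_j\int d_j(\cdot,E_j)^2\,dm_j\le D$. Push $m_j$ forward by a Borel almost
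nearest point map to $E_j$. This gives measures $\mu_j$ on $E_j$ with
$\lim W_2(\mu_j,m_j)^2\le D$, whose limit $\mu_O$ is supported in the closure of $O$.
By \eqref{eq:EVI} with $\nu=m_j$ and by \eqref{eq:lsc},
$2\int_0^\infty\Ent P_s\mu_O\,ds\le D$. Let $O$ shrink to $x$ and use the lower
semicontinuity of entropy.

(4) The random measure $\xi:=P_t\delta_{x'}$ has mean $\mu:=P_{3t}\delta_x$, and
hence $\E H(\xi|\mu)\le\E H(\xi|m)=\E h_t(x')$. We approximate $\xi$ in two steps.
First replace it by its conditional expectation given the cell containing $x'$ in a
fine finite partition of $\Omega$. Then apply the Markov operator
\[
\nu\mapsto\sum_{l:\,\mu(\chi_l)>0}\frac{\nu(\chi_l)}{\mu(\chi_l)}\,\chi_l\mu,
\]
where $\{\chi_l\}$ is a fine continuous partition of unity on $K$. Both steps
preserve the mean $\mu$, and neither increases $\E H(\xi|\mu)$. The result takes
finitely many values $\mu_k$, with probabilities $q_k>0$, and
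$q_k\mu_k=\psi_k\mu$ for a continuous partition of unity $\{\psi_k\}$ on $K$.
We treat $P_t\delta_{y'}$ in the same way.

Choose $x_j\to x$ and $y_j\to y$ as in Lemma \ref{lem:lift}. Decompose
$P_{3t}\delta_{x_j}$ by means of the functions $\psi_k\circ\Phi_j$, and likewise
$P_{3t}\delta_{y_j}$. The weights, the components and their relative entropies
converge to those on $\Omega$. By \eqref{eq:two} and \eqref{eq:lsc}, the required
bound holds for the approximations. As the meshes tend to zero, the approximations
converge weakly almost surely, and Fatou's lemma proves (4).
\end{proof}

\begin{prop}\label{prop:chain}
For every rational $T>0$ we have $\int d^2\,d\pi_T\le192\int_0^TF\,dt$. Moreover,
\[
2\int_0^\infty F\,dt\le V(\cP)\le192\int_0^\infty F\,dt .
\]
\end{prop}

\begin{proof}
Put $t_l:=2^{-l-1}T$ for $l\ge1$. We define a Markov chain
$(Z_l,Z_l',Z_l'')$ on $\Omega^3$. The points $Z_0=Z_0'=Z_0''$ have law $m$, and at
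step $l$ each component moves by the kernel $P_{t_l}$. If $l$ is even, then $Z$ and
$Z'$ move by a $W_2$-optimal coupling and $Z''$ moves independently of them.
If $l$ is odd, then $Z'$ and $Z''$ move by an optimal coupling and $Z$ moves
independently of them. Optimal couplings can be chosen measurably, since $\Omega$ is
compact and $d$ is lower semicontinuous.

Each component has law $m$ at all times. For even $l$, the moves of $Z$ and $Z'$ at
step $l-1$ are independent, and $t_{l-1}=2t_l$. By Lemma \ref{lem:h}(4),
\[
\E\,d(Z_l,Z_l')^2\le\E\,d(Z_{l-2},Z_{l-2}')^2+48\,t_lF(t_l).
\]
The same holds for the pair $(Z',Z'')$ and odd $l\ge3$, and $d(Z_1',Z_1'')=0$.
Consequently, for even $N$,
\[
\E\,d(Z_N,Z_N')^2+\E\,d(Z_{N+1}',Z_{N+1}'')^2
\le48\sum_{l\ge2}t_lF(t_l)\le96\int_0^TF\,dt .
\]
The moves of $Z$ and $Z''$ are independent at \emph{every} step. Thus $(Z,Z'')$ is
the product chain, and by symmetry $(Z_N,Z_{N+1}'')$ has law $\pi_{T-3t_{N+1}}$.
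By \eqref{eq:move}, $\int(d^{(n)})^2\,d\pi_t\le2nt$ for all $t$. The triangle
inequality now gives
\[
\|d^{(n)}\|_{L^2(\pi_T)}\le\Big(192\int_0^TF\,dt\Big)^{1/2}
+\sqrt{2nt_{N+1}}+\sqrt{6nt_{N+1}} .
\]
Letting $N\to\infty$ and then $n\to\infty$ proves the first assertion.

For $f\in C(\Omega)$, the function $P_Tf$ has an $\|f\|_\infty/\sqrt{2T}$-Lipschitz
lift, so that its variance tends to zero as $T\to\infty$. Hence
$\pi_T\to m\otimes m$ weakly, and $\iint d^2\le192\int_0^\infty F\,dt$.
The remaining inequality follows from Lemma \ref{lem:h}(3).
\end{proof}

\begin{cor}\label{cor:ball}
Let $T>0$ be rational, let $A,\eps>0$, and assume $\int_0^TF\,dt\le A$.
For all $x$ outside a set of measure at most $\eps$,
\[
m\{\,y\mid d(x,y)^2\le768A/\eps\,\}\ge\tfrac14\exp\Big(-\frac{4A}{\eps T}\Big).
\]
\end{cor}

\begin{proof}
We have $F(T)\le A/T$. Outside a set of measure at most $\eps$, Markov's inequality
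gives $h_T(x)\le2A/(\eps T)$ and $\int d(x,\cdot)^2\,dP_T\delta_x\le384A/\eps$.
The ball $B$ in the statement then satisfies $P_T\delta_x(B)\ge1/2$. It remains to use
$P_T\delta_x(B)\log(1/m(B))\le h_T(x)+\log2$.
\end{proof}

\section{Convergence in the concentration topology}

In this section we compare the entropy with the semi-axes and prove Theorems
\ref{thm:size} and \ref{thm:conc}. The random construction in the next lemma is a
variant of the rounding by level sets in \cite{KORW} and of the Poisson sampling in
\cite{LE}.

\begin{lem}\label{lem:poisson}
Let $X$ be an $\mathrm{RCD}(0,\infty)$ mm-space. Let $m=\sum_kq_k\,w_km$ be a finite
convex combination of probability measures whose densities satisfy $w_k\le2^I$ for an
integer $I$. Then, for all $T>0$ and all integers $n\ge1$,
\[
\int_0^T\sum_kq_k\Ent P_t(w_km)\,dt\le(n+2)T+C\sum_{i=n}^Ia_i(X)^2 .
\]
\end{lem}

\begin{proof}
Put $M_i(t):=\sum_kq_k\int(P_tw_k-2^{i+1})_+\,dm$. We first show that
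\begin{equation}\label{eq:rec}
M_i(2t)\le M_{4i}(t)+e^2\theta_i(X;\delta),\qquad\text{where }
\delta:=\sqrt{t/(36i)} .
\end{equation}
Let $A:=2^{4i+1}$ and $v_k:=P_t(A\wedge P_tw_k)$. Since $v_k\le P_{2t}w_k$, we have
$\int v_k\,dm\le1$, $\sum q_kv_k\le1$, and
\begin{equation}\label{eq:trunc}
M_i(2t)\le M_{4i}(t)+\sum_kq_k\int(v_k-2^{i+1})_+\,dm .
\end{equation}
Apply \eqref{eq:Har} to $u=1\wedge(P_tw_k/A)$, use $u^p\le u$, and optimize in $p$.
This gives
\[
\sqrt{\log(A/v_k(y))}\le\sqrt{\log(A/v_k(x))}+\frac{d(x,y)}{2\sqrt t}.
\]
If $v_k(x)\ge2^{i+1}$ and $d(x,y)<2\delta$, the two terms on the right are at most
$3\sqrt i/2$ and $1/(6\sqrt i)$. As $\frac12+\frac1{36}<\log2$, it follows that
$v_k(y)\ge v_k(x)/2$.

Consider a Poisson process of pairs $\zeta=(k,r)$, $r\in[2^{i+1},A]$, with intensity
$q_k\,dr$. For each of its points we set
\[
C_\zeta:=\{v_k\ge r\},\qquad C_\zeta^+:=\{v_k\ge r/2\},\qquad
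A_\zeta:=C_\zeta\setminus\bigcup_{\zeta'\ne\zeta}C_{\zeta'}^+ .
\]
Then $B_{2\delta}(C_\zeta)\subset C_\zeta^+$ and $m(C_\zeta^+)\le2/r\le2^{-i}$.
The sets $B_\delta(A_\zeta)$ are therefore disjoint and have measure at most $2^{-i}$,
so that $\sum_\zeta m(A_\zeta)\le\theta_i(X;\delta)$. For each $x$, the expected number
of $\zeta$ with $x\in C_\zeta^+$ is at most $2\sum q_kv_k(x)\le2$. By the Mecke formula,
\[
\E\sum_\zeta m(A_\zeta)\ge e^{-2}\sum_kq_k\int(v_k-2^{i+1})_+\,dm .
\]
Together with \eqref{eq:trunc}, this proves \eqref{eq:rec}.

Put $S_i:=\int_0^TM_i\,dt$. This sequence is nonincreasing and vanishes for $i\ge I$.
Integrating \eqref{eq:rec} over $(0,T)$ gives $\frac12S_i\le S_{4i}+72e^2a_i(X)^2$.
By monotonicity, $\sum_{i\ge n}S_{4i}\le\frac14\sum_{i\ge n}S_i$. Hence
$\sum_{i\ge n}S_i\le288e^2\sum_{i=n}^Ia_i(X)^2$. Finally,
\[
u\log u\le(n+2)u+2\sum_{i\ge n}(u-2^{i+1})_+\qquad(u\ge0),
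\]
because at least $\log_2u-n-2$ terms of the sum are not less than $u/2$.
Applying this to $u=P_tw_k$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:entropy}
On $\Omega$ we have $\int_0^TF\,dt\le(n+2)T+C\sum_{i\ge n}a_i^2$ for all $T>0$ and $n\ge1$.
\end{prop}

\begin{proof}
Let $\{\chi_k\}$ be a finite continuous partition of unity on $K$. We add the members
with $\int\chi_k\,dm=0$ to another member, which changes nothing $m$-almost everywhere.
Put $q_k:=\int\chi_k\,dm>0$ and $\nu_k:=\chi_km/q_k$. The normalized functions
$\chi_k\circ\Phi_j$ on $X_j$ are bounded by $2^I$ for almost all $j$, with $I$
independent of $j$. We can thus pass to the limit in Lemma \ref{lem:poisson}. This gives
the required bound with $F(t)$ replaced by
\[
\sum_kq_k\Ent P_t\nu_k=\int\sum_k\chi_k(x)\Ent P_t\nu_k\,dm(x).
\]
Let the mesh tend to zero along a sequence. For almost every $x$, the measures $\nu_k$
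with $\chi_k(x)>0$ tend to $\delta_x$. Lower semicontinuity of entropy and Fatou's lemma
give the result.
\end{proof}

\begin{prop}\label{prop:axes}
We have $a_1^2\le V(\cP)$, and $\sum_{i>n}a_i^2\le C\,\cT(n/4)$ for all $n\ge31$.
\end{prop}

\begin{proof}
Let $\theta_i(\delta):=\lim_j\theta_i(X_j;\delta)$. By (U) and Lemma \ref{lem:elem},
$a_i^2=i\int_0^\infty\theta_i(\delta)\delta\,d\delta<\infty$.
Fix $i$ and rational $\delta,\eps>0$. In $X_j$ choose sets $U_{kj}$, $k\le2^{i+1}$,
possibly empty, that realize $\theta_i(X_j;2\delta)$ up to $\eps$. We include in $\cD$
the sequences $\rho_{kj}:=2\delta\wedge d_j(\cdot,X_j\setminus U_{kj})$.
The corresponding functions $\rho_k$ on $\Omega$ satisfy $\rho_k\rho_l=0$ for $k\ne l$,
and the portmanteau theorem gives
\[
m\{\rho_k>0\}\le2^{-i},\qquad\sum_km\{\rho_k=2\delta\}\ge\theta_i(2\delta)-\eps .
\]
For $i=1$ this implies $\theta_1(2\delta)\le2(m\otimes m)\{d\ge2\delta\}$, and hence
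$a_1^2\le V(\cP)$.

Now let $i\ge32$ and $t:=i\delta^2/256$. Consider the compact sets
$G_k:=\{\rho_k=2\delta,\ h_t\le i/4\}$ and the functions $f_k:=(1-d(\cdot,G_k)/\delta)_+$.
We claim that
\begin{equation}\label{eq:bump}
\sum_k\Big(\int f_k^2\log f_k^2\,dm-\int P_{2t}(f_k^2)\log P_{2t}(f_k^2)\,dm\Big)
\le\frac{i}{32}\,\theta_i(\delta).
\end{equation}
Indeed, replace $d$ by $d^{(n)}$, where $n$ is so large that all $\rho_k$ occur among
$g^1,\dots,g^n$. The resulting functions are continuous and have $1/\delta$-Lipschitz
lifts vanishing on $\{\rho_{kj}\le\delta\}$. The energies of these lifts add up to at most
$\delta^{-2}\theta_i(X_j;\delta)$, so that \eqref{eq:drop} gives \eqref{eq:bump} for
$d^{(n)}$. By compactness, $d^{(n)}(\cdot,G_k)\uparrow d(\cdot,G_k)$, and bounded
convergence proves the claim.

Put $z_k:=\int f_k^2\,dm\ge m(G_k)$. Since $m\{f_k>0\}\le2^{-i}$, the first integral in
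\eqref{eq:bump} is at least $z_k\log z_k+z_ki\log2$. By Lemma \ref{lem:h}(2), on
$\{f_k>0\}$ we have $h_{2t}\le i/4+128/i\le3i/8$. By convexity of entropy, the second
integral is thus at most $z_k\log z_k+3z_ki/8$. As $\log2-3/8>1/4$, we obtain
$\sum_km(G_k)\le\theta_i(\delta)/8$. Therefore
\[
\theta_i(2\delta)\le\tfrac18\theta_i(\delta)+m\{h_{i\delta^2/256}\ge i/4\}
\]
for rational $\delta$, and by monotonicity for almost all $\delta$. Integrating against
$i\delta\,d\delta$ yields
\[
a_i^2\le1024\int_0^\infty m\{h_t\ge i/4\}\,dt .
\]
We sum over $i>n$, noting that there are at most $4(h-n/4)_+$ integers $i>n$ with $h\ge i/4$.
\end{proof}

\begin{cor}\label{cor:size}
We have $V(\cP)\asymp\sum_ia_i^2$. If these are finite, then $\cP=\cP Y$ for an mm-space $Y$.
\end{cor}

\begin{proof}
Put $S:=\sum_ia_i^2$. Proposition \ref{prop:chain} gives $2\cT(0)\le V(\cP)$.
With Proposition \ref{prop:axes} and $a_i^2\le ia_1^2$, we get $S\le CV(\cP)$.

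Assume $S<\infty$ and take a rational $T>S$. By Proposition \ref{prop:entropy},
$\int_0^TF\,dt\le CT$. Corollary \ref{cor:ball} with $\eps=1/2$ provides a $d$-ball of
radius $C\sqrt T$ and measure at least $c$. By Lemma \ref{lem:model}(1) and (2),
$V(\cP)\le CT$, and so $V(\cP)\le CS$. Since $\int_0^TF\,dt\to0$ as $T\to0$,
Corollary \ref{cor:ball} also verifies the hypothesis of Lemma \ref{lem:model}(3).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:size}}]
If $a_1(X)=\infty$, then $V(X)=\infty$ by Lemma \ref{lem:elem}. Otherwise apply
Corollary \ref{cor:size} and Proposition \ref{prop:chain} to the constant sequence.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:conc}}]
Suppose first that $a_1=\infty$, and let $R>0$. By Theorem \ref{thm:milman},
$\alpha(X_j;R)>1/4$ for all large $j$. Truncated distance functions then show that $\cP$
contains a measure on $[0,R]$ with mass at least $1/4$ at each endpoint. Since $R$ is
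arbitrary, $V(\cP)=\infty$ and $\cP$ is not of the form $\cP Y$. All three conditions fail.

Suppose now that $a_1<\infty$, so that (U) holds. By Corollary \ref{cor:size} it remains
to prove that (1) implies (3). If $\cP=\cP Y$, take a ball in $Y$ of measure at least
$1/2$, and let $R$ be its radius. Since $\Omega_n\prec Y$, Lemma \ref{lem:model}(2) gives
$V(\Omega_n)\le C(R^2+a_1^2)$ for all $n$. Hence $V(\cP)<\infty$.
\end{proof}

\section{Box convergence}

We now prove Theorem \ref{thm:box}. Let $F_j$ and $\cT_j$ be the functions $F$ and $\cT$
of the space $X_j$. Upper limits in $j$ are taken in the ordinary sense.

\begin{lem}\label{lem:suff}
If $\lim_{T\to0}\limsup_j\int_0^TF_j\,dt=0$, then $\{X_j\}$ is box convergent.
\end{lem}

\begin{proof}
Let $\eps>0$. By Corollary \ref{cor:ball} there is $\kappa>0$ such that, for large $j$, the
set of $x$ with $m_j(B_\eps(x))\ge\kappa$ has measure at least $1-\eps$. A maximal
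$2\eps$-separated subset of it has at most $1/\kappa$ points, and its diameter is bounded
independently of $j$ by (U). Thus $\{X_j\}$ is box precompact. Every limit point $Y$
satisfies $\cP Y=\cP$, so there is only one.
\end{proof}

\begin{lem}\label{lem:nec}
If $\{X_j\}$ is box convergent, then $V(X_j)\to V(\cP)<\infty$ and
$\lim_{R\to\infty}\limsup_j\cT_j(R)=0$.
\end{lem}

\begin{proof}
There are points $x_j$ for which the medians of $d_j(x_j,\cdot)$ are bounded. By (U), the
functions $d_j^2$ are uniformly integrable with respect to $m_j\otimes m_j$. Their laws
converge, which gives the first assertion.

Since $h_t$ is nonincreasing, \eqref{eq:EVI} shows that on each $X_j$
\begin{equation}\label{eq:tail}
2\int_0^\infty(h_t(x)-R)_+\,dt\le\int d_j(x,y)^2\,d\nu(y)
\qquad\text{whenever }\Ent\nu\le R .
\end{equation}
Let $\eps>0$. By box convergence there is $R$ such that, for large $j$,
$m_j(B_\eps(x))\ge e^{-R}$ outside a set $N_j$ of measure at most $\eps$. We use
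\eqref{eq:tail} with $\nu=m_j$ for $x\in N_j$, and with the normalized restriction of $m_j$
to $B_\eps(x)$ for $x\notin N_j$. This gives
\[
2\cT_j(R)\le\eps^2+\int_{N_j}\int d_j^2\,dm_j\,dm_j .
\]
By uniform integrability the right-hand side tends to zero with $\eps$, uniformly in $j$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:box}}]
By Theorem \ref{thm:conc}, each of the three conditions implies $\sum_ia_i^2<\infty$, and
hence (U). In view of (H2), condition (2) is equivalent to
\begin{equation}\label{eq:unif}
\lim_{n\to\infty}\limsup_j\sum_{i>n}a_{ij}^2=0 .
\end{equation}

Assume (1). Lemma \ref{lem:nec} gives (3). Combined with Proposition \ref{prop:axes} for each
$X_j$, it also gives \eqref{eq:unif}.

Assume (2). By \eqref{eq:unif} and Proposition \ref{prop:entropy} for each $X_j$, the hypothesis
of Lemma \ref{lem:suff} holds, and we get (1).

Assume (3), and let $0\le v<V(\cP)$, or $v=0$ if $V(\cP)=0$. By Subsection \ref{ssec:pyr}, there
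are $N$ and bounded $1$-Lipschitz maps $\varphi_j:X_j\to(\R^N,\|\cdot\|_\infty)$ such that
$e_j(x,y):=\|\varphi_j(x)-\varphi_j(y)\|_\infty$ satisfies $\iint e_j^2\,dm_j\,dm_j\ge v$ for large $j$.
For each $x$,
\[
\|e_j(x,\cdot)\|_{L^2(m_j)}\le\|e_j(x,\cdot)\|_{L^2(P_T\delta_x)}+W_2(P_T\delta_x,m_j).
\]
Take the $L^2$-norm in $x$ and use \eqref{eq:move}. Then \eqref{eq:EVI} with $\mu=\delta_x$ and
$\nu=m_j$ gives
\[
2\int_0^TF_j\,dt\le V(X_j)-\big(\sqrt v-\sqrt{2NT}\big)_+^2 .
\]
We let $j\to\infty$, $T\to0$ and $v\to V(\cP)$, in this order. Lemma \ref{lem:suff} gives (1).
\end{proof}

\section{Eigenvalues and homogeneous spaces}

It remains to prove Theorems \ref{thm:spec} and \ref{thm:hear}. The first step is a test function
argument of the kind used to bound eigenvalues by distances between sets (compare \cite{GM,CGY}).

\begin{lem}\label{lem:ab}
Every admissible space satisfies $a_i^2\le C(b_{\lceil i/2\rceil}^2+i\,2^{-i/4}b_1^2)$.
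Every homogeneous space satisfies $a_i\le Cb_i$.
\end{lem}

\begin{proof}
Let $U_k$ be disjoint sets of measure at most $2^{-i}$. Put $\rho_k:=d(\cdot,X\setminus U_k)$ and
$f_k:=\delta\wedge(\rho_k-\delta)_+$. Given $N\ge1$, call $k$ exceptional if
$\int|\nabla f_k|^2\,dm<\frac12\lambda_N\int f_k^2\,dm$. For all other $k$,
\[
\delta^2m\{\rho_k\ge2\delta\}\le\frac2{\lambda_N}\,m\{\rho_k\ge\delta\}.
\]
By the min-max principle, at most $N$ indices are exceptional. With $N=2^{\lceil i/2\rceil-1}$ we
obtain, for $\delta^2\ge16/\lambda_N$,
\[
\theta_i(X;2\delta)\le\tfrac18\theta_i(X;\delta)+\min\{2^{-i/2},3\alpha(X;2\delta)\}.
\]
The last term is at most $2^{-i/4}\sqrt{3\alpha(X;2\delta)}$. For smaller $\delta$ we use
$\theta_i\le1$. Integrating against $i\delta\,d\delta$ and using Theorem \ref{thm:milman} proves the
first assertion.

For a homogeneous space take $N=2^{i-1}$. The spectral projection $\Pi$ onto the eigenvalues less than
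$\lambda_N$ has rank at most $N$. Its kernel is constant on the diagonal, and is thus bounded by $N$.
Hence $\|\Pi f_k\|_2^2\le N\|f_k\|_1^2\le\frac12\|f_k\|_2^2$. No index is exceptional, and the same
integration proves the second assertion.
\end{proof}

\begin{prop}\label{prop:homog}
Assume that the $X_j$ are homogeneous spaces and that $b_i(X_j)\to b_i$. Then
$\sum_{i>n}b_i^2\le C\,\cT(n/4)$ for all $n\ge31$.
\end{prop}

\begin{proof}
Fix $i\ge32$ and a rational $t$ with $0<t<b_i^2/32$, and put $N:=2^{i-1}$. For large $j$ we have
$4t\lambda_N(X_j)\le i/8$. Let $E$ be the sum of the eigenspaces of $X_j$ with eigenvalue at most
$\lambda_N(X_j)$, and let $D>N$ be its dimension. By homogeneity, for every $x$, the functional
$f\mapsto f(x)$ on $E$ has squared norm $D$. The functional $f\mapsto P_{2t}f(x)$ therefore has squared
norm at least $De^{-i/8}$.

Let $\Psi=(\psi_1,\dots,\psi_N)$ be a uniformly random orthonormal frame in $E$. The squared length of
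the projection of a unit vector to its span has mean $N/D$ and second moment at most $3(N/D)^2$.
Using the Paley--Zygmund inequality, we get
\[
\E\int|\Psi|^4\,dm_j\le3N^2,\qquad
\E\,m_j\{|P_{2t}\Psi|^2\ge\tfrac12Ne^{-i/8}\}\ge\tfrac1{12}.
\]
Subtract the first quantity, divided by $72N^2$, from the second. We find a frame with
$\int|\Psi|^4\,dm_j\le72N^2$ for which the last set has measure at least $1/24$.
Let $\Psi_j$ equal $\Psi$ on $\{|\Psi|\le60N\}$ and zero elsewhere. Then
$\int|\Psi-\Psi_j|^2\,dm_j\le1/50$, so that $|P_{2t}(\Psi-\Psi_j)|\le1$ outside a set of measure $1/50$.
Since $(Ne^{-i/8}/2)^{1/2}-1\ge e^{i/8}$, we obtain
\[
m_j\{|P_{2t}\Psi_j|\ge e^{i/8}\}\ge\tfrac1{50},\qquad
\int\langle v,\Psi_j\rangle^2\,dm_j\le|v|^2\quad(v\in\R^N).
\]
We include the components of the bounded sequence $(\Psi_j)$ in $\cD$. Both inequalities pass to the
corresponding continuous map $\Psi_\infty:\Omega\to\R^N$. Lemma \ref{lem:h}(1), applied to
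$\langle v,\Psi_\infty\rangle$ for unit vectors $v$, gives $|P_{2t}\Psi_\infty|^2\le e^{h_t}$.
Hence $m\{h_t\ge i/4\}\ge1/50$. It follows that
$b_i^2\le1600\int_0^\infty m\{h_t\ge i/4\}\,dt$, and we sum over $i>n$ as in Proposition \ref{prop:axes}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:spec}}]
Every subsequence has a further subsequence satisfying (H2), with the same limit $\cP$. We may therefore
assume (H2). If $\sum_ib_i^2<\infty$, then $\sum_ia_i^2<\infty$ by Lemma \ref{lem:ab}, and Theorem
\ref{thm:conc} applies. If the spectral semi-axes converge in $l^2$, then Lemma \ref{lem:ab} gives
\eqref{eq:unif}, and Theorem \ref{thm:box} applies.

Let the $X_j$ be homogeneous and convergent in the concentration topology. By Theorem \ref{thm:conc},
$V(\cP)<\infty$ and (U) holds. Propositions \ref{prop:homog} and \ref{prop:chain} give
$\sum_{i>31}b_i^2\le CV(\cP)$. Since $b_i^2\le ib_1^2\le Cia_1^2$, we have
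\begin{equation}\label{eq:bV}
\sum_ib_i^2\le CV(\cP)<\infty .
\end{equation}
If $\{X_j\}$ is box convergent, then Lemma \ref{lem:nec} and Proposition \ref{prop:homog} for each $X_j$ show
that $\limsup_j\sum_{i>n}b_i(X_j)^2\to0$ as $n\to\infty$. This is the required convergence in $l^2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:hear}}]
The integral $\int d(x,\cdot)\,dm$ does not depend on $x$, so it is at least $\frac12\diam X$. Hence
$V(X)\le(\diam X)^2\le4V(X)$. Theorem \ref{thm:size}, Lemma \ref{lem:ab} and \eqref{eq:bV} for the constant
sequence give $V(X)\asymp\sum_ib_i(X)^2$. Grouping the eigenvalues into dyadic blocks proves the first
assertion.

Applying \eqref{eq:tail} on $X$ to the normalized measure of a ball of radius $r_n$, we get
$2\cT(n\log2)\le r_n^2$. By Proposition \ref{prop:homog}, $\sum_{i>31n}b_i(X)^2\le Cr_n^2$.

Finally, put $S:=\sum_{i\ge n}b_i(X)^2$ and take a rational $T\in[S/n,2S/n]$. Proposition \ref{prop:entropy}
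and Lemma \ref{lem:ab} give $\int_0^TF\,dt\le CS$. By Corollary \ref{cor:ball} with $\eps=1/2$, some ball of
radius $C\sqrt S$ has measure at least $e^{-Cn}$. Thus $r_{Ln}^2\le CS$ for a sufficiently large universal
integer $L\ge32$.
\end{proof}

\end{document}
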